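# Renormalization of Gauge Fields on the Noncommutative Torus to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that pure Yang-Mills theory on the four-dimensional noncommutative torus is renormalizable to all orders of perturbation theory when $\theta$ is of Roth type, a condition met by almost every $\theta$. The counterterms are those of the planar $SU(N)$ theory, so that the two $\beta$-functions agree to all orders. The proof rests on a power counting theorem that includes all subdivergences, and on a Slavnov identity that cancels the divergences at exceptional momenta. Irrationality alone is not enough: for every non-degenerate $\theta$ which is not of Roth type, some non-planar diagrams have a divergent loop sum.

## 1 Introduction

The noncommutative torus is the simplest compact noncommutative space carrying a Yang-Mills theory [1], and it arises in compactifications of matrix theory [2]. It is therefore a natural place to ask whether a gauge theory with noncommuting coordinates can be renormalized.

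Krajewski and Wulkenhaar [3] computed the one-loop counterterms of this theory and found it asymptotically free (see [4] for related calculations). They also argued that it should be renormalizable to all orders and that non-planar diagrams converge overall for irrational $\theta$. They presented this last part as largely conjectural, leaving aside subdivergences and the cancellation of divergences at exceptional momenta. On noncommutative $\mathbb R^4$, subdiagrams turned out to be a real obstruction, known as UV/IR mixing [5, 6]. It was overcome for scalar fields by changing the propagator [7].

On the torus the problem becomes arithmetic. The non-planar self-energy competes with the kinetic term in a way governed by rational approximations to $\theta$ [8, 9]. Gayral, Iochum and Vassilevich [10] renormalized the $\phi^4$ model at one loop under a Diophantine condition, using double-trace counterterms, and conjectured that this extends to all orders. D'Ascanio, Pisani and Vassilevich [11] analysed its two-loop self-energy. We know of no all-order proof for either model, and of no proof beyond one loop for the gauge theory at irrational $\theta$.

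Here we give such a proof for the gauge theory. We first collect the facts we need about phases and Diophantine approximation, and set up dimensional regularization. We then construct the counterterms and state the theorem. The last section proves it and examines what happens when the condition on $\theta$ fails. Our method is Polchinski's flow equation [12], applied to ribbon diagrams as in [7]. The only substantial result taken from the literature is the dimensional renormalization of ordinary $SU(N)$ gauge theory.

## 2 Algebraic preliminaries

Let $\theta$ be a real antisymmetric $4\times4$ matrix and write $\theta(p,q)=p\cdot\theta q$. The algebra $\mathcal A_\theta$ consists of the rapidly decreasing series $f=\sum_{p\in\mathbb Z^4}f_pU^p$, with

$$U^pU^q=e^{i\pi\theta(p,q)}U^{p+q},\qquad \partial_\mu U^p=ip_\mu U^p,\qquad \int f=(2\pi)^4f_0 .$$

For a list of momenta $X=(p_1,\dots,p_n)$ with sum $P_X$, define the phase $\Phi(X)$ by $U^{p_1}\cdots U^{p_n}=\Phi(X)U^{P_X}$. The empty list has $P_X=0$ and $\Phi=1$. The product rule gives

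$$\Phi(X,Y)=e^{2i\pi\theta(P_X,\,P_X+P_Y)}\,\Phi(Y,X),\tag{1}$$

$$\Phi(k,X,-k,Y)=e^{2i\pi\theta(k,P_X)}\,e^{i\pi\theta(P_X,P_Y)}\,\Phi(X)\Phi(Y),\tag{2}$$

$$\Phi(X,k)\,\Phi(-k,Y)=e^{-i\pi\theta(P_X+k,\,P_Y-k)}\,\Phi(X,Y).\tag{3}$$

Identities of this kind underlie the usual computation of the phase of a diagram [13].

We denote by $\|x\|$ the distance from $x\in\mathbb R^4$ to $\mathbb Z^4$. The matrix $\theta$ is *non-degenerate* if $\|\theta p\|>0$ for all $p\in\mathbb Z^4\setminus\{0\}$. It is *of Roth type* if for every $\delta>0$ there is $c>0$ such that

$$\|\theta p\|\geq c\,|p|^{-1-\delta}\qquad\text{for all }p\in\mathbb Z^4\setminus\{0\}.\tag{4}$$

By Roth's theorem [14], this holds when $\theta$ is block diagonal with two $2\times2$ blocks whose nonzero entries are algebraic irrationals. Below, $\lesssim$ denotes an inequality up to a constant factor.

**Lemma 1.** *Almost every $\theta$ is of Roth type. If $\theta$ is of Roth type, then for every $\delta>0$, uniformly in $\Lambda\geq1$ and $y\in\mathbb R^4$,*

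$$\sum_{Q\in\mathbb Z^4}\big(1+\Lambda\|\theta Q\|\big)^{-5}\big(1+|Q-y|/\Lambda\big)^{-5}\lesssim\Lambda^{\delta}.\tag{5}$$

*Proof.* Write $p=np'$ with $p'$ primitive, and choose $\theta$ uniformly modulo integer matrices. The map $\theta\mapsto\theta p$ is a homomorphism onto the subtorus $\{x:p'\cdot x\in\mathbb Z\}$ of $\mathbb R^4/\mathbb Z^4$. Hence $\theta p$ is uniformly distributed on this subtorus, whose volume is $|p'|$.

A ball of radius $\eta$ about the origin meets the subtorus in at most $1+2\eta|p'|$ discs. The probability that $\|\theta p\|<\eta$ is therefore $\lesssim\eta^4+\eta^3/|p'|$. For $\eta=|p|^{-1-\delta}$ this is summable over $n$ and $p'$. Almost every $\theta$ is non-degenerate, so the Borel-Cantelli lemma gives (4).

For (5), divide $\mathbb R^4$ into cubes of side $\Lambda$. By (4), the points $\theta Q$ with $Q$ in one cube have mutual distances $\gtrsim\Lambda^{-1-\delta/4}$ in $\mathbb R^4/\mathbb Z^4$. Comparing volumes, the number of them with $\|\theta Q\|\leq2^j/\Lambda$ is $\lesssim2^{4j}\Lambda^\delta$. It remains to sum over $j\geq0$ and then over the cubes. ∎

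Without its first factor, the sum (5) would be of order $\Lambda^4$. This gain is what will make diagrams of higher genus converge.

## 3 Yang-Mills theory

Let $A_\mu$ be an antihermitian gauge field with values in $\mathcal A_\theta$, and let $C,\bar C$ be the ghosts. Put $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+g[A_\mu,A_\nu]$ and $\nabla_\mu=\partial_\mu+g[A_\mu,\cdot\,]$. In a covariant gauge $\alpha>0$ the action is

$$S=\int\Big(-\tfrac14F_{\mu\nu}F_{\mu\nu}-\tfrac1{2\alpha}(\partial_\mu A_\mu)^2+(\partial_\mu\bar C+K_\mu)\nabla_\mu C+gHC^2\Big).\tag{6}$$

Here $K_\mu$ and $H$ are sources for the nonlinear terms of the BRS symmetry

$$sA_\mu=\nabla_\mu C,\qquad sC=-gC^2,\qquad s\bar C=-\alpha^{-1}\partial_\mu A_\mu .$$

We assign dimension 1 to $A,C,\bar C$ and dimension 2 to $K,H$, so that every term has dimension 4.

We regularize by adding $D=d-4$ commuting, noncompact directions, which we call transverse. A momentum is then $p=(p_\parallel,p_\perp)$ with $p_\parallel\in\mathbb Z^4$. Phases involve only $p_\parallel$, and each loop carries $(2\pi)^{-d}\sum_{k_\parallel}\int d^Dk_\perp$. With $d=4-2\epsilon$, the bare action is obtained from (6) by the substitutions

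$$(A,H)\to Z_3^{1/2}(A,H),\quad (C,\bar C,K)\to\tilde Z_3^{1/2}(C,\bar C,K),\quad g\to\mu^\epsilon Z_g\,g,\quad\alpha\to Z_3\alpha.\tag{7}$$

The constants $Z$ will be fixed in the next section. All counterterms and source terms are treated as vertices.

Every vertex with three or more legs is made of commutators, so it vanishes if one of its legs has $p_\parallel=0$. These zero modes decouple, as observed in [3], and we omit them from the fields. This is compatible with $s$, because a commutator has no zero mode.

The propagators are $\Delta_0$, where

$$\Delta_\Lambda(p)=\int_0^{\Lambda^{-2}}c_t(p)\,dt .$$

Up to signs, $c_t=e^{-tp^2}\big(\delta_{\mu\nu}-(1-\alpha)\,t\,p_\mu p_\nu\big)$ for the gauge field and $c_t=e^{-tp^2}$ for the ghost. For $\Lambda>0$ the function $\Delta_\Lambda$ is smooth, and

$$-\Lambda\partial_\Lambda\Delta_\Lambda(k)=\Lambda^{-2}\gamma(k/\Lambda),\tag{8}$$

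where $\gamma=2c_1$ is a Gaussian times a polynomial.

Amplitudes are defined by performing the Gaussian transverse integrals at fixed Schwinger parameters $t_e$. The quadratic form in the loop momenta has as its determinant the first Symanzik polynomial $\mathcal U(t)$. For bounded $t$, the integrand is therefore $O(\mathcal U^{-\mathrm{Re}\,D/2-n})$ for some $n$, even if the torus sums are taken in absolute value. For large $t_e$ it decays exponentially, since $|p_\parallel|\geq1$. Thus every diagram converges absolutely when $\mathrm{Re}\,d$ is sufficiently negative, which we write $\mathrm{Re}\,d\ll0$. Its value elsewhere is defined by analytic continuation, whose existence is part of what we must prove.

For fixed torus momenta, a diagram is an ordinary massive Feynman integral in $D$ dimensions. Shifts of loop momenta, cancellation of propagators and the vanishing of scaleless integrals are legitimate for such integrals [15]. Absolute convergence allows us to sum over the torus momenta. The Slavnov-Taylor identities of the bare action thus hold for $\mathrm{Re}\,d\ll0$, and hence wherever the Green functions can be continued.

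We will need one of them [16]. Put $B=\partial_\mu A_\mu$. Since $sB$ is the field equation of $\bar C$, the identities $\langle s(\bar CB\cdots B)\rangle=0$ say that $B$ is a Gaussian field. Its connected four-point function therefore vanishes. The free propagator maps $p_\mu$ to a multiple of itself, so the connected four-point function of $A$, amputated with free propagators, satisfies

$$p_1^{\mu_1}p_2^{\mu_2}p_3^{\mu_3}p_4^{\mu_4}\;W_{\mu_1\mu_2\mu_3\mu_4}(p_1,p_2,p_3,p_4)=0.\tag{9}$$

To obtain estimates in complex dimension, we use Wilson's form of the transverse integral [17]. Let the external transverse momenta and polarizations lie in $\mathbb R^M$, with $M$ arbitrary. If $u$ is invariant under the transverse rotations that fix $\mathbb R^M$, then

$$\int d^Dk\,u(k)=\frac{\pi^a}{\Gamma(a)}\int_{\mathbb R^{M+1}}d^{M+1}k\;|k_{M+1}|^{2a-1}u(k),\qquad a=\frac{D-M}2 .$$

The right side is a homogeneous tempered distribution, entire in $D$, and it reproduces the Gaussian rule. Consequently

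$$\Big|\int d^Dk\,u(k/\Lambda)\Big|\leq\Lambda^{\mathrm{Re}\,D}\,|u|_{\mathcal S}\tag{10}$$

for a Schwartz seminorm on $\mathbb R^{M+1}$, locally uniformly in $D$. Similarly, the transverse trace of a tensor in the integrand is the sum of its first $M+1$ diagonal entries plus $D-M-1$ times the next one. Both operations are thus controlled by bounds on ordinary functions. All bounds below are asserted for every $M$, with constants that may depend on $M$.

Let $W_\Lambda$ be the sum of connected diagrams with propagators $\Delta_\Lambda$ and amputated external legs, restricted to nonzero external modes. Then $W_0$ gives the connected Green functions. For $\Lambda>0$ we may restore the internal zero modes without changing $W_\Lambda$. Indeed, a zero-mode line, followed through two-leg vertices, must end on a commutator.

We define the *order* $r$ of a diagram as its power of $g$ plus its number of $K$ legs. Every vertex has positive order, so there are finitely many diagrams of each order. Write $W^{r,E}_\Lambda$ for the kernels of order $r$ with $E$ legs. We say that $(r',E')$ *precedes* $(r,E)$ if $r'<r$, or if $r'=r$ and $E'>E$.

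A kernel is *regular* if it is holomorphic at $d=4$. It is *tempered* if it is meromorphic in $d$ and polynomially bounded in the momenta together with all its transverse derivatives, locally uniformly away from a fixed discrete set of poles.

**Lemma 2.** *Fix $\Lambda>0$ and suppose that the kernels of $W_\Lambda$ of order at most $r$ are tempered in a half-plane containing $d=4$. Then so are those of $W_0$. If the kernels of $W_\Lambda$ preceding $(r,E)$ are regular, then $W_0^{r,E}$ and $W_\Lambda^{r,E}$ have the same polar part at $d=4$.*

*Proof.* Split every Schwinger integral at $\Lambda^{-2}$. This expresses $W_0$ as a sum of connected diagrams with vertices $W_\Lambda$ and propagators $\Delta_0-\Delta_\Lambda$. On nonzero modes these propagators are rapidly decreasing with all their transverse derivatives. The loop sums and integrals therefore converge, and preserve both holomorphy and polynomial bounds.

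Apart from $W^{r,E}_\Lambda$ itself, the diagrams contributing to $W_0^{r,E}$ contain only preceding kernels. If these are regular, the maximum principle extends their bounds to $d=4$, so that $W_0^{r,E}-W^{r,E}_\Lambda$ is regular. ∎

Finally, each vertex is a sum over cyclic orderings of a polynomial in the momenta times a phase $\Phi$. Each diagram is thus a sum of ribbon diagrams. For a connected ribbon diagram $G$ with at least one external leg, let $L$ be its number of loops and $h$ its genus, and put

$$\omega=4-\sum_{\text{external legs}}\text{dimension}\ \leq\ 3 .$$

## 4 Planar counterterms and $\beta$-function

The counterterms will come from flat space. Let $I^\flat_G(\Lambda,p)$ be the amplitude of $G$ with propagators $\Delta_\Lambda$, with all phases dropped and all torus sums replaced by integrals.

**Lemma 3.** *One has*

$$I^\flat_G(\Lambda,p)=\Lambda^{\omega+L(d-4)}a_G(p/\Lambda),\tag{11}$$

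*where $a_G$ is meromorphic in $d\in\mathbb C$ and smooth in $p$. All its derivatives are polynomially bounded, locally uniformly away from the poles. The same holds if $c_t$ is multiplied by $e^{-tm^2}$ and $m$ is counted among the momenta.*

*Proof.* We use induction on the number of lines. A tree is a product of polynomials and propagators $\Delta_\Lambda$, so the claim is clear for $L=0$.

Let $L\geq1$ and put $z=\omega+L(d-4)$. By (8), the derivative $-\Lambda\partial_\Lambda I_G^\flat$ is a sum over the lines of $G$. Each term is obtained by cutting that line and rejoining its ends with $\Lambda^{-2}\gamma(k/\Lambda)$. By induction and (10), the sum equals $\Lambda^zf(p/\Lambda)$, with $f$ of the stated type.

For $\mathrm{Re}\,d\ll0$ the amplitude vanishes at $\Lambda=\infty$, so that

$$a_G(p)=\int_0^1u^{-z-1}f(up)\,du .$$

Expand $f(up)=\sum_{j<n}u^jf_j(p)+O(u^n)$. The Taylor terms give $f_j(p)/(j-z)$. The remainder is holomorphic for $\mathrm{Re}\,z<n$, with polynomially bounded derivatives. Since $n$ is arbitrary, this proves the claim. ∎

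Consider now the action (6) on $\mathbb R^d$ for $su(N)$-valued fields, with a matrix trace and coupling $g_N$. We use the standard renormalization theorem [15, 17], in the form with an auxiliary mass employed in [18]:

> Replace $p^2$ by $p^2+m^2$ in the denominators of the propagators. Then minimal subtraction makes all Green functions regular at $d=4$, order by order. The counterterms consist of terms proportional to $m^2$ and of terms of the form (7), whose constants $Z^{(N)}$ do not depend on $m$ or $\mu$.

The coefficient of $g_N^{2n}$ in each $Z^{(N)}$ is $N^n$ times a polynomial in $N^{-2}$ [19]. We choose the constants in (7) to be

$$Z=\lim_{N\to\infty}Z^{(N)}\Big|_{g_N^2=g^2/N},\tag{12}$$

the limit being taken order by order in $g$.

Call a ribbon diagram *planar* if it has genus zero and all its external legs lie on one face.

**Lemma 4.** *With the choice (12), fix $\Lambda>0$, an order $r$ and a cyclic ordering of $E\geq2$ legs. The sum of $I_G^\flat$ over the corresponding planar diagrams is regular.*

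*Proof.* In the massive $su(N)$ theory, $\Delta_0-\Delta_\Lambda$ is a Schwartz function, so the proof of Lemma 2 applies. Since $W_0$ is regular, induction shows that $W_\Lambda$ is regular too. By Lemma 3, its polar coefficients are continuous in $m$, so they also vanish at $m=0$.

The $u(1)$ component decouples, so we may use $u(N)$ propagators. The colour factor of a ribbon diagram is then a product of traces, one for each face, an empty face giving $N$. Take the external fields along the traceless elementary matrices $e_{12},e_{23},\dots,e_{E1}$. Only diagrams with all legs on one face, in the prescribed cyclic order, survive.

Such a diagram has $L-2h$ empty faces and carries $g_N^{2L+E-2}$, apart from the factors coming from the $Z^{(N)}$. After multiplication by $N^{(E-2)/2}$, its weight is thus $N^{-2h}$. The limit $N\to\infty$ leaves the planar diagrams with the counterterms (12). The polar part vanishes for every $N\geq E$, hence in the limit. ∎

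We can now state our result.

**Theorem.** *Let $\theta$ be of Roth type and define the bare action by (7) and (12). Then every connected Green function, with any number of insertions of $K$ and $H$, has a finite limit as $d\to4$ at every order in $g$. This holds for all nonzero external modes, including exceptional configurations. The limits are polynomially bounded in the momenta and satisfy the Slavnov-Taylor identities.*

The $\beta$-function is determined by $Z_g$. It is therefore independent of $\theta$, and equal to all orders to that of the planar theory. In our normalization the adjoint Casimir is $2N$, so the natural variable is $\lambda=g^2/8\pi^2$. The large $N$ limit of the four-loop formula of [18] gives

$$\mu^2\frac{d\lambda}{d\mu^2}=-\frac{11}3\lambda^2-\frac{34}3\lambda^3-\frac{2857}{54}\lambda^4-\Big(\frac{150473}{486}+\frac{44}9\zeta(3)\Big)\lambda^5+O(\lambda^6).$$

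The first term is the one-loop result of [3, 4], with the torus volume normalized to $(2\pi)^4$. That planar diagrams should govern the high momentum behavior was anticipated in [3, 20].

## 5 Higher order behavior

To prove the theorem we must control two things:

- the size of an arbitrary diagram, when its subdiagrams carry momenta with $\|\theta p\|$ small;
- the poles of non-planar diagrams at exceptional momenta, for which (7) provides no counterterm.

### 5.1 Phases

Let $b$ run over the faces of $G$, and choose a starting point on each. Let $X_b$ be the ordered list of torus momenta entering face $b$, and let $P_b$ be their sum. We write the amplitude of $G$, with propagators $\Delta_\Lambda$ and internal zero modes included, as

$$I_G(\Lambda,p)\prod_b\Phi(X_b).$$

We also put

$$\rho=\sum_b\|\theta P_b\| .$$

Let $\chi_G=1$ if $h=0$ and all the $P_b$ vanish, and let $\chi_G=0$ otherwise.

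We will extend $I_G$ to real momenta, keeping only the face momenta integral. Let $\Omega_G$ be the set of real external momenta $p$ with total sum zero and with $P_b\in\mathbb Z^4$ for every $b$. It is a disjoint union of parallel affine spaces, on each of which the $P_b$, $\rho$ and $\chi_G$ are constant. Derivatives $\partial^w$ are taken along these spaces.

A function $f(\Lambda,p)$ on $[1,\infty)\times\Omega_G$ is a *symbol of order $s$* if, for all $w$, $\nu\geq 0$ and $\delta>0$, there is $\kappa$ such that

$$|\partial^wf|\lesssim\Lambda^{s-|w|+\delta}\,(1+\Lambda\rho)^{-\nu}\,(1+|p|/\Lambda)^\kappa.\tag{13}$$

Symbols are understood to be meromorphic in $d$, with (13) locally uniform away from a fixed discrete set of poles. Order $-\infty$ means every order.

The notion does not depend on the starting points. By (1), moving the starting point of face $b$ multiplies $I_G$ by $e^{\pm2i\pi P_X\cdot x_b}$. Here $X$ is a part of $X_b$, and $x_b$ is a shortest vector in $\theta P_b+\mathbb Z^4$. We use this expression for real momenta as well. Each derivative of it costs

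$$|x_b|\leq\rho\leq\Lambda^{-1}(1+\Lambda\rho),$$

which is absorbed because $\nu$ is arbitrary. We may therefore choose starting points freely.

By (8), for integer momenta and $\mathrm{Re}\,d\ll0$,

$$-\Lambda\partial_\Lambda I_G=J_G=\sum_eJ_e,\tag{14}$$

where $J_e$ is computed by cutting the line $e$ into two legs with momenta $k$ and $-k$. There are three cases. We suppress index contractions, signs and powers of $2\pi$. We denote by $\xi$ a phase that depends only on face momenta and equals 1 when they all vanish.

*(a) The line is a bridge.* Cutting it gives two diagrams $G_1$ and $G_2$, whose faces $(X,k)$ and $(-k,Y)$ merge into the face $(X,Y)$ of $G$. By (3),

$$J_e=\xi\,\Lambda^{-2}\gamma(k/\Lambda)\,I_{G_1}I_{G_2},\tag{15}$$

with $k$ fixed by momentum conservation. The genera and the loop numbers add, and $\omega_1+\omega_2=\omega+2$.

*(b) Cutting gives a connected diagram $G'$ with both new legs on one face $(k,X,-k,Y)$.* This face splits into the faces $X$ and $Y$ of $G$. By (2),

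$$J_e=\xi\sum_{k_\parallel\in\mathbb Z^4}e^{2i\pi k_\parallel\cdot\theta P_X}\int d^Dk_\perp\,\Lambda^{-2}\gamma(k/\Lambda)\,I_{G'}(k,-k,p).\tag{16}$$

Here $h'=h$, $L'=L-1$ and $\omega'=\omega-2$.

*(c) Cutting gives a connected diagram $G'$ with the new legs on two faces $(X,k)$ and $(-k,Y)$.* These merge into the face $(X,Y)$, and a handle is created. We sum over the face momentum $Q=P_X+k_\parallel$ of $G'$. By (3),

$$J_e=\sum_{Q\in\mathbb Z^4}\xi\int d^Dk_\perp\,\Lambda^{-2}\gamma(k/\Lambda)\,I_{G'}(k,-k,p)\Big|_{k_\parallel=Q-P_X}.\tag{17}$$

Here $h'=h-1$, $L'=L-1$ and $\omega'=\omega-2$.

All three formulae make sense for $p\in\Omega_G$, because the face momenta of the cut diagrams are then integers. In (16) this remains true for every real $k_\parallel$, since $k$ and $-k$ lie on the same face. In (17) it is ensured by summing over $Q$ rather than $k_\parallel$. In every case a derivative along $\Omega_G$ leaves the face momenta of the cut diagrams fixed, and so does not act on $\xi$.

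### 5.2 Power counting

Put $\sigma=\max(\mathrm{Re}\,d-4,\,0)$.

**Proposition 5.** *Let $\theta$ be of Roth type. For $\mathrm{Re}\,d<4+1/L$, the amplitude $I_G$ extends to a symbol of order*

$$s=\omega-4h+L\sigma .$$

*The difference $R_G=I_G-\chi_GI_G^\flat$ tends to zero as $\Lambda\to\infty$ at fixed $p$, locally uniformly in $d$ away from the poles. Moreover, $\chi_GR_G$ is a symbol of order $-\infty$.*

*Proof.* We use induction on the number of lines. A tree has one face and $\chi_G=1$. By (15) its amplitude is $I_G^\flat$, so the claim follows from Lemma 3. Assume now that $L\geq1$.

**Step 1: $J_G$ is a symbol of order $s$.** In each case, derivatives produce the required powers of $\Lambda^{-1}$ by (13). In (16) and (17), the factor $\gamma$ absorbs all powers of $1+|k|/\Lambda$.

In case (a), the momentum of the merged face is the sum of two face momenta. Hence $\rho\leq\rho_1+\rho_2$, and

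$$1+\Lambda\rho\leq(1+\Lambda\rho_1)(1+\Lambda\rho_2).$$

The order of (15) is $-2+s_1+s_2=s$.

In case (b), let $u(k_\parallel)$ be the transverse integral in (16). By (10) and the induction hypothesis, it is a Schwartz function of $k_\parallel/\Lambda$. Its seminorms are bounded by

$$\Lambda^{s-4+\delta}(1+\Lambda\rho')^{-\nu}(1+|p|/\Lambda)^\kappa .$$

Poisson summation turns (16) into a sum of values of its Fourier transform at the points of $\theta P_X+\mathbb Z^4$. This multiplies the bound by at most a constant times

$$\Lambda^4\sum_{n\in\mathbb Z^4}\big(1+\Lambda|n-\theta P_X|\big)^{-\nu-5}\lesssim\Lambda^4\big(1+\Lambda\|\theta P_X\|\big)^{-\nu}.\tag{18}$$

Since $\rho\leq\rho'+2\|\theta P_X\|$, we obtain (13). The same argument applies to $\partial^wJ_e$.

In case (c), both $\rho\leq\rho'$ and $\|\theta Q\|\leq\rho'$ hold, so that

$$(1+\Lambda\rho')^{-\nu-5}\leq(1+\Lambda\rho)^{-\nu}\big(1+\Lambda\|\theta Q\|\big)^{-5}.$$

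The factor $\gamma$ supplies $(1+|Q-P_X|/\Lambda)^{-5}$. By (5), the sum over $Q$ then costs only $\Lambda^\delta$. The resulting order is

$$-2+\sigma+(\omega-2)-4(h-1)+(L-1)\sigma=s .$$

**Step 2: integration where $\chi_G=0$.** Define

$$I_G(\Lambda,p)=\int_\Lambda^\infty J_G(\Lambda',p)\,\frac{d\Lambda'}{\Lambda'}.\tag{19}$$

The last two factors in (13) are nonincreasing in $\Lambda$. If $h\geq1$, then $s\leq-1+L\sigma<0$. The integral therefore converges, is a symbol of order $s$, and tends to zero as $\Lambda\to\infty$.

If $h=0$, some $P_b$ is nonzero. As $|P_b|\lesssim|p|$, condition (4) gives

$$(\Lambda\rho)^{-1}\lesssim\Lambda^\delta\,(|p|/\Lambda)^{1+\delta}.\tag{20}$$

Take $\delta<1$, so that the exponent $a=s-|w|+\delta$ is less than 5. Applying (13) to $J_G$ with $\nu+6$ in place of $\nu$, we find

$$|\partial^wI_G|\lesssim\Lambda^a(1+\Lambda\rho)^{-\nu}(1+|p|/\Lambda)^\kappa\int_1^\infty\frac{v^4\,dv}{(1+v\Lambda\rho)^6}.$$

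The last integral is $\lesssim(\Lambda\rho)^{-5}$. By (20), it only adds $5\delta$ to the power of $\Lambda$ and increases $\kappa$. Since $\delta$ is arbitrary, (13) holds. Since $\rho>0$ and $\nu$ is arbitrary, $I_G$ again tends to zero at fixed $p$.

**Step 3: integration where $\chi_G=1$.** Only cases (a) and (b) occur. The cut diagrams also have $\chi=1$, and all phases equal 1. Let $J_G^\flat=-\Lambda\partial_\Lambda I^\flat_G$, and write each cut amplitude as $I^\flat+R$.

By induction and the estimates of Step 1, every term containing an $R$ has order $-\infty$. In (16), the term $n=0$ of the Poisson sum is the flat integral. The terms $n\neq0$ have order $-\infty$, as the left side of (18) shows when $P_X=0$. Thus $J_G-J_G^\flat$ has order $-\infty$, and we define

$$I_G=I_G^\flat+\int_\Lambda^\infty\big(J_G-J_G^\flat\big)\frac{d\Lambda'}{\Lambda'}.\tag{21}$$

The integral has order $-\infty$, and the first term is a symbol of order $s$ by Lemma 3.

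**Step 4: identification.** The integrals in (19) and (21) converge locally uniformly in $d$ away from the poles, so the functions we have defined are meromorphic. For integer momenta and $\mathrm{Re}\,d\ll0$, they satisfy (14) and vanish at $\Lambda=\infty$. The Feynman amplitude has the same two properties, so they are its analytic continuation. ∎

Inequality (20) explains why there is no UV/IR mixing. A non-planar subdiagram is cut off at the scale $1/\rho$. Condition (4) keeps this scale below the momenta entering the subdiagram, up to an arbitrarily small power.

### 5.3 Cancellation of the poles

We now prove the theorem. By Proposition 5, the kernels of $W_\Lambda$ are tempered for every $\Lambda\geq1$. By Lemma 2, so are those of $W_0$.

We show by induction that $W^{r,E}_\Lambda$ is regular for $\Lambda=0$ and for all $\Lambda\geq1$. Suppose this is known for the kernels preceding $(r,E)$. By Lemma 2, the polar part

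$$\mathcal P=\mathrm{Pol}\,W_0^{r,E}=\mathrm{Pol}\,W_\Lambda^{r,E}$$

does not depend on $\Lambda$.

Its coefficients are contour integrals over a circle $|d-4|=\eta$. We take $\eta$ so small that the closed disc contains no other pole and that $L\eta<1$ for every diagram involved. Each $R_G$ tends to zero uniformly on this circle. Hence, at fixed external momenta,

$$\mathcal P=\lim_{\Lambda\to\infty}\mathrm{Pol}\sum_G\chi_G\,I_G^\flat(\Lambda,p)\prod_b\Phi(X_b),\tag{22}$$

where the sum includes the usual combinatorial weights.

The planar diagrams drop out of (22) by Lemma 4. Any other diagram with $\chi_G=1$ has at least two non-empty faces. The external modes are nonzero and every $P_b$ vanishes, so each non-empty face carries at least two legs. It follows that $\omega\leq0$.

If $\omega\leq-1$, then (11) is $O(\Lambda^{-1+L\eta})$ on the circle, and the diagram does not contribute to the limit. If $\omega=0$, there are exactly four legs of dimension one, two on each of two faces. In this case (11) gives

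$$I_G^\flat(\Lambda,p)=I_G^\flat(\Lambda,0)+O(\Lambda^{-1+L\eta}).$$

An external antighost enters its vertex through a derivative, so that $I_G^\flat(\Lambda,0)=0$ whenever one is present. Conservation of ghost number then excludes external ghosts too.

Thus $\mathcal P=0$, except possibly for the function of four gauge fields. For that function,

$$\mathcal P_{\mu_1\mu_2\mu_3\mu_4}=\lim_{\Lambda\to\infty}\Big(\delta_{(p_1+p_2)_\parallel,0}\;T^\Lambda_{\mu_1\mu_2,\mu_3\mu_4}+\text{the two other pairings}\Big).\tag{23}$$

The tensor $T^\Lambda$ is the polar part of $\sum I_G^\flat(\Lambda,0)$, summed over the genus zero diagrams whose non-empty faces carry the legs $\{1,2\}$ and $\{3,4\}$. It does not depend on the momenta. It is symmetric in each pair of indices, because this set of diagrams is invariant under the exchange of two legs on the same face. These are the divergences at exceptional momenta encountered in [3]. If present, they would require a counterterm $\int A_\mu A_\nu\int A_\rho A_\sigma$.

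Choose $p_1=-p_2=p$ and $p_3=-p_4=q$, where $p_\parallel$ and $q_\parallel$ are nonzero and $p_\parallel\neq\pm q_\parallel$. Only the first pairing contributes to (23). The identity (9) holds for the meromorphic function $W_0$, hence for its polar part. It gives

$$\lim_{\Lambda\to\infty}T^\Lambda_{\mu\nu,\rho\sigma}\,p^\mu p^\nu q^\rho q^\sigma=0.\tag{24}$$

No nonzero polynomial vanishes on all the admissible pairs $(p,q)$. A tensor symmetric in each pair of indices is therefore determined linearly by its contractions with finitely many of them. It follows from (24) that every component of $T^\Lambda$ tends to zero. By (23), $\mathcal P=0$ at all momenta, which completes the induction.

The kernels of $W_0$ are thus regular and tempered. Their values at $d=4$ are polynomially bounded by the maximum principle. The Slavnov-Taylor identities are relations between regular kernels, so they persist at $d=4$. This proves the theorem. ∎

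### 5.4 The role of the Diophantine condition

Suppose finally that $\theta$ is non-degenerate but not of Roth type. Then for some $\delta>0$ there are infinitely many $k$ such that

$$0<|x|\leq|k|^{-1-\delta},\tag{25}$$

where $x$ is a shortest vector in $\theta k+\mathbb Z^4$.

In the gauge $\alpha=1$ and at $d=4$, the non-planar part of the one-loop self-energy is [3, 8]

$$\Pi_{\mu\nu}(k)=-\frac{2g^2}{(2\pi)^4}\sum_{l\neq0,-k}\cos(2\pi l\cdot x)\,N_{\mu\nu}(l,k),$$

summed with a smooth cut-off which is then removed. Here $N$ is a homogeneous quadratic polynomial in $(l,k)$ divided by $l^2(l+k)^2$, and $N_{\mu\nu}(l,0)=\partial_\mu\partial_\nu\log l^2$.

Separate the region $|l|\lesssim|k|$ with a smooth partition of unity. It contributes $O(|k|^2)$. In the remaining region, the derivatives of order $j$ of $N(l,k)-N(l,0)$ are $O(|k|\,|l|^{-3-j})$. After Poisson summation, this difference contributes $O(|k|/|x|)$.

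The Fourier transform of $\log l^2$, with measure $d^4l/(2\pi)^4$, is $-1/(\pi^2|y|^4)$ away from the origin. Evaluating the contribution of $N(l,0)$ at $y=2\pi x$, we obtain for $|k||x|\leq1$

$$\Pi_{\mu\nu}(k)=-\frac{g^2}{2\pi^4|x|^2}\Big(\frac{x_\mu x_\nu}{|x|^2}+O(|k||x|)\Big).\tag{26}$$

The leading term is the familiar UV/IR pole [8, 21].

Now insert $n$ copies of $\Pi$ in the loop of the tadpole diagram with external momentum $q$, and take the trace over the external indices. Up to a nonzero constant, the result is

$$\sum_{k\neq0}\sin^2\!\big(\pi\theta(k,q)\big)\,\frac{\mathrm{Tr}\,\Pi(k)^n}{|k|^{2n+2}}.\tag{27}$$

As $q$ runs over the four unit vectors, the squared sines add up to at least $4|x|^2$. By (25) and (26), for at least one of these $q$, infinitely many terms of (27) have modulus

$$\gtrsim|k|^{-2n-2}|x|^{2-2n}\geq|k|^{2(n-1)\delta-4}.$$

The series therefore diverges as soon as $(n-1)\delta>2$, although every inserted self-energy is finite. Its terms grow like a power of $|k|$ that becomes arbitrarily large with $n$. The overall convergence of non-planar diagrams proposed in [3] thus fails for every such $\theta$.

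If (25) has infinitely many solutions for every $\delta$, as happens when one block of $\theta$ is a Liouville number, more is true. The planar part of the renormalized self-energy is polynomially bounded, whereas (26) is not. The conclusion of the theorem then fails already at one loop.

For the remaining non-degenerate matrices that are not of Roth type, a set of measure zero, we have shown the divergence of the diagrams (27) only. We have not excluded a cancellation against other diagrams of the same order. All our statements hold order by order in $g$, and they do not decide whether the instabilities studied in [8, 9] occur after resummation.
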